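\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of regular solutions to the Gelfand problem in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of D\'avila and L\'opez on the
equation $-\Delta u=\lambda\e^u$ outside a smooth bounded domain of $\R^N$, $N\geq 3$,
with zero Dirichlet data and small $\lambda>0$. The boundary condition is absorbed into
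the nonlinearity, so the linearized operator is inverted only in the entire space. There,
all Fourier modes of degree at least two are handled by one geometric series.
\end{abstract}

\maketitle

\section{Introduction and main results}

Given a smooth bounded domain $\D\subset\R^N$, $N\geq3$, and $\lambda>0$, we look for
classical solutions of
\begin{equation}\label{P}
-\Delta u=\lambda\e^u\quad\text{in }\R^N\setminus\overline\D,
\qquad u=0\quad\text{on }\partial\D.
\end{equation}

When $\D$ is a ball, examples come from the radial theory of Gelfand \cite{Gel} and of
Joseph and Lundgren \cite{JL}. Put $\lambda_0=2(N-2)$ and let $U$ be the radial solution of
\begin{equation}\label{U}
-\Delta U=\lambda_0\e^U\quad\text{in }\R^N,\qquad U(0)=0.
\end{equation}
Each $U_\alpha(x)=U(\alpha x)+2\log\alpha$, $\alpha>0$, satisfies the same equation, and
$U_\alpha-U_\alpha(1)$ solves \eqref{P} outside the unit ball for
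$\lambda=\lambda_0\e^{U_\alpha(1)}$. Nonradial solutions outside a ball of $\R^3$, with
suitable nonconstant boundary data, were obtained by V\'eron and Matano \cite{Ver}.

General domains were treated by D\'avila and L\'opez \cite{DL}, who adapted a method
developed for the Lane--Emden equation in \cite{DPM,DPMW}. Our aim is a simpler proof of
their two theorems. Let $\varphi_0$ be the capacitary potential of $\D$, that is, the
continuous function that equals $1$ on $\overline\D$, is harmonic elsewhere and vanishes
at infinity. Throughout the paper we fix any number
\begin{equation}\label{beta}
0<\beta<\min\{1,(N-2)/2\}.
\end{equation}
This range contains all the exponents allowed in \cite{DL}.

\begin{theorem}\label{T1}
Let $N\geq4$, $\alpha>0$ and $\xi\in\R^N$. For every small $\lambda>0$, problem \eqref{P}
has a solution $u_\lambda$ such that
\begin{equation}\label{near}
u_\lambda=U_\alpha(\xi)(1-\varphi_0)+O(\sqrt\lambda)\quad\text{as }\lambda\to0^+,
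\end{equation}
uniformly on bounded subsets of $\R^N\setminus\D$, and, for each fixed $\lambda$,
\begin{equation}\label{far}
u_\lambda(x)=-2\log|x|-\log(\lambda/\lambda_0)+O(|x|^{-\beta})
\quad\text{as }|x|\to+\infty.
\end{equation}
The threshold for $\lambda$ is uniform for $(\alpha,\xi)$ in compact subsets of
$(0,+\infty)\times\R^N$.
\end{theorem}

In dimension three the translations of $U$ obstruct the solvability of the linearized
equation, and the point $\xi$ becomes an unknown.

\begin{theorem}\label{T2}
Let $N=3$ and $\alpha>0$. For every small $\lambda>0$ there are a point
$\xi_\lambda\in\R^3$ and a solution $u_\lambda$ of \eqref{P} satisfying \eqref{near}, with
$\xi=\xi_\lambda$, and \eqref{far}. Moreover, $\xi_\lambda\to0$ as $\lambda\to0^+$.
\end{theorem}

We also check that the construction gives distinct solutions for a fixed $\lambda$.

\begin{corollary}\label{C}
For $N\geq3$ and every small $\lambda>0$, problem \eqref{P} has uncountably many solutions
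that satisfy \eqref{far}.
\end{corollary}

As in \cite{DL}, we rescale $\D$ to a small hole and perturb $U$. The proof in \cite{DL}
inverts the linearized operator mode by mode, distinguishing $N\leq9$, $N=10$ and $N>10$,
and obtains a bound uniform in the modes by a blow-up argument. It then uses two gluing
constructions, one to move the center of the weights and one to pass to the perforated
space. Two observations make these steps unnecessary.

First, we subtract the harmonic extension of the boundary values of the whole unknown, and
not only those of the approximate solution. This turns \eqref{P} into an equation in
$\R^N$, in which the hole is a nonlocal term with small Newtonian potential. No linear
theory in the perforated space is needed, and no boundary integrals of the correction
appear when $N=3$. Second, $\lambda_0|x|^2\e^U<2N$, and $2N$ is the eigenvalue of the
spherical harmonics of degree two. Hence, on all modes of degree at least two, the
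linearized operator is inverted by a Neumann series with an explicit ratio.

The other ingredients are known. The decomposition in modes, the formula for the modes of
degree one and the choice of $\xi$ by a degree argument come from \cite{DL,DPM,DPMW}.
Subtracting a harmonic extension is the usual projection in critical problems, see
\cite{Rey}. Estimating $L^2$ norms on spheres before passing to pointwise bounds goes back
at least to \cite{CHS}, and a comparison of the potential with the eigenvalue $2N$ is used
for nearly critical powers in \cite{GJP}. No result of these papers is used below; we rely
only on textbook facts.

\section{Preliminaries}

We write $r=|y|$ for $y\in\R^N$, and
\[
V=\lambda_0\e^U,\qquad z=-U'(r),\qquad L=\Delta+V.
\]
The letter $C$ denotes positive constants that may depend on $N$, $\D$, $\beta$ and on a
fixed bound $Z$ for the parameters.

\subsection{The radial solution}
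The facts in this subsection are elementary or classical (cf.\ \cite{Gel,JL}). We include
their proofs.

\begin{lemma}\label{ode}
Let $q$ be continuous on $[0,+\infty)$, with $q(t)\to\lambda_0$ as $t\to+\infty$. Every
solution of $Y''+(N-2)Y'+qY=g$ on $[0,+\infty)$ satisfies
\[
|Y(t)|\leq C_q\,\e^{-\beta t}\Big(|Y(0)|+|Y'(0)|+\sup_{s\geq0}\e^{\beta s}|g(s)|\Big).
\]
\end{lemma}

\begin{proof}
If the roots of $\mu^2+(N-2)\mu+\lambda_0$ are not real, their real part is $-(N-2)/2$. If
they are real, they are negative and their reciprocals add up to $-1/2$, so both are less
than $-2$. By \eqref{beta}, the companion matrix $A$ of this polynomial satisfies
$\langle AW,W\rangle\leq-\gamma|W|^2$ for some $\gamma>\beta$ and some inner product on
$\R^2$. For $W=(Y,Y')$ we get, almost everywhere,
\[
|W|'\leq(-\gamma+C|q-\lambda_0|)|W|+C|g|.
\]
The coefficient of $|W|$ tends to $-\gamma<-\beta$, and Gronwall's inequality concludes the
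proof.
\end{proof}

\begin{lemma}\label{rad}
The solution $U$ of \eqref{U} exists for all $r\geq0$, and
\begin{equation}\label{Vz}
V\leq\frac{2N}{1+r^2},\qquad \frac{C^{-1}r}{1+r^2}\leq z\leq\frac{Cr}{1+r^2}.
\end{equation}
As $r\to+\infty$, we have $r^2V\to\lambda_0$ and $U=-2\log r+O(r^{-\beta})$.
\end{lemma}

\begin{proof}
The local solution, given by Picard iteration, satisfies
$r^{N-1}z=\int_0^rVs^{N-1}\dd s$. So $z>0$ for $r>0$, $V$ decreases, and
\[
rV/N\leq z\leq\lambda_0r/N.
\]
The upper bound gives global existence. The lower bound gives $(1/V)'=z/V\geq r/N$, whence
$1/V\geq1/\lambda_0+r^2/(2N)\geq(1+r^2)/(2N)$.

The function $Y(t)=U(\e^t)+2t$ solves $Y''+(N-2)Y'+\lambda_0(\e^Y-1)=0$. The energy
$\frac12Y'^2+\lambda_0(\e^Y-Y)$ is coercive and has derivative $-(N-2)Y'^2$, so
$(Y,Y')\to(0,0)$ as $t\to+\infty$ by LaSalle's principle. This means that
$r^2V\to\lambda_0$ and $rz\to2$, which completes the proof of \eqref{Vz}. Finally,
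Lemma~\ref{ode} with $q=\lambda_0(\e^Y-1)/Y$ and $g=0$ gives $Y=O(\e^{-\beta t})$.
\end{proof}

\subsection{Newtonian potentials}
We work in the Banach space $X$ of continuous functions on $\R^N$ with finite norm
\[
\|f\|=\sup_{y\in\R^N}(1+|y|)^\beta|f(y)|.
\]
Let $\Gamma$ be the fundamental solution of $-\Delta$ and put $Kf=\Gamma*(Vf)$.

\begin{lemma}\label{pot}
If $|\zeta|\leq Z$ and $f$ is a continuous function on $\R^N$ with
$|f(y)|\leq(1+|y|)^{-\beta}+|y-\zeta|^{-1}$, then $Kf\in X$ and $\|Kf\|\leq C$. In
particular, $K$ is bounded on $X$. Moreover, $K\partial_iU=\partial_iU$ for
$1\leq i\leq N$.
\end{lemma}

\begin{proof}
Let $\rho=|y-\zeta|$ and $w=(1+\rho)^{-\beta}$. By direct computation and \eqref{Vz},
\[
-\Delta w\geq\beta(N-2-\beta)\rho^{-1}(1+\rho)^{-1-\beta}\geq C^{-1}V|f|.
\]
Being superharmonic and vanishing at infinity, $w$ equals $\Gamma*(-\Delta w)$. Hence
$|Kf|\leq Cw$. Also, $Kf$ is continuous because $Vf$ is locally bounded. Finally,
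$\partial_iU\in X$ and $L\partial_iU=0$, so $K\partial_iU-\partial_iU$ is harmonic and
vanishes at infinity.
\end{proof}

\section{The method}

We replace $(\lambda,\xi,\alpha)$ by $p=(\eps,\zeta,b)$, and $x$ by $y$, where
\begin{equation}\label{par}
\eps=\alpha\sqrt{\lambda/\lambda_0},\qquad\zeta=\alpha\xi,\qquad b=2\log\alpha,
\qquad y=\zeta+\eps x.
\end{equation}
Thus $\lambda=\lambda_0\eps^2\e^{-b}$ and $U_\alpha(\xi)=U(\zeta)+b$. We always assume
$0<\eps\leq1$, $|\zeta|\leq Z$ and $|b|\leq Z$. In the variable $y$ the obstacle is
$\D_p=\zeta+\eps\overline\D$.

For $g\in C(\R^N)$, let $H_pg$ be the continuous function that equals $g$ on $\D_p$, is
harmonic elsewhere and vanishes at infinity. Put $\varphi_p=H_p1$, so that
$\varphi_p(y)=\varphi_0(x)$. The maximum principle, with a multiple of $|x|^{2-N}$ as a
barrier for $\varphi_0$, gives
\begin{equation}\label{H}
|H_pg|\leq\varphi_p\max_{\D_p}|g|,\qquad
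0\leq\varphi_p\leq\min\Big\{1,\frac{C\eps}{|y-\zeta|}\Big\}\leq\frac{C}{1+|y|}.
\end{equation}
For fixed $g$, the function $H_pg(y)$ is jointly continuous in $(p,y)$, as one sees by
applying the maximum principle in the variable $x$. By \eqref{H} and $\beta<1$, the map
$p\mapsto H_pg$ is therefore continuous with values in $X$.

Given $\phi\in X$, define
\begin{equation}\label{ans}
h=H_p(U+b+\phi),\qquad u(x)=(U+b+\phi-h)(y).
\end{equation}
Then $u$ is continuous and vanishes on $\overline\D$, whatever $\phi$ is. Outside
$\overline\D$ we have $-\Delta_xu=\eps^2(V-\Delta\phi)$ and
$\lambda\e^u=\eps^2V\e^{\phi-h}$. So it suffices to solve
\begin{equation}\label{eq}
L\phi=-VM_p(\phi)\quad\text{in }\R^N,\qquad\text{where}\quad
M_p(\phi)=\e^{\phi-h}-1-\phi\in X.
\end{equation}
Equations in $\R^N$ are understood in the sense of distributions. By elliptic regularity, a
solution $\phi\in X$ of \eqref{eq} gives a classical solution $u$ of \eqref{P}.

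To state the linear result, we define a bounded linear map $c:X\to\R^N$ by $c=0$ if
$N\geq4$, and
\[
c(f)=\frac1m\int_{\R^3}Vf\,\nabla U\dd y,\qquad
m=\int_{\R^3}V(\partial_1U)^2\dd y,\qquad\text{if }N=3.
\]
The integrals converge by \eqref{Vz}. When $N=3$, we have $c(a\cdot\nabla U)=a$ for all
$a\in\R^3$.

\begin{proposition}\label{lin}
For every $N\geq3$ there is a linear operator $\Psi:X\to X$ such that
\[
L\Psi f=-V\big(f-c(f)\cdot\nabla U\big)\quad\text{in }\R^N,\qquad\|\Psi f\|\leq C\|Kf\|.
\]
\end{proposition}

It matters that the bound involves $Kf$ rather than $f$. Indeed, $\varphi_p$ is not small
in $X$, but $\|K\varphi_p\|\leq C\eps$ by \eqref{H} and Lemma~\ref{pot}.

\section{The operator $\Delta+\lambda_0\e^U$ in $\R^N$}

\subsection{A right inverse}
Let $f\in X$ satisfy $c(f)=0$. We construct $Tf\in X$, linear in $f$, with
\begin{equation}\label{T}
LTf=-Vf,\qquad\|Tf\|\leq C\|f\|.
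\end{equation}
For $\theta\in S^{N-1}$ write
\[
f(r\theta)=f_0(r)+\sum_{i=1}^Nf_i(r)\theta_i+f_\perp(r\theta),
\]
where $f_0(r)$ and $f_i(r)/N$ are the averages of $f(r\theta)$ and $f(r\theta)\theta_i$
over $S^{N-1}$. Each summand belongs to $X$, with norm at most $C\|f\|$, and $f_\perp$
contains only spherical harmonics of degree $k\geq2$. We solve for each summand
separately.

\medskip
\textit{Case $k=0$.} Let $\psi_0$ be the radial solution of $L\psi_0=-Vf_0$ with
$\psi_0(0)=0$, given by the linear Volterra equation
\[
\psi_0'(r)=-r^{1-N}\int_0^rV(\psi_0+f_0)s^{N-1}\dd s.
\]
Gronwall's inequality gives $|\psi_0|+|\psi_0'|\leq C\|f\|$ on $[0,1]$. For $t\geq0$, the
function $Y(t)=\psi_0(\e^t)$ solves the equation of Lemma~\ref{ode} with
$q=\e^{2t}V(\e^t)$ and $g=-qf_0(\e^t)$. Hence $\|\psi_0\|\leq C\|f\|$.

\medskip
\textit{Case $k=1$.} Since $L(z\theta_i)=-L\partial_iU=0$, reduction of order shows that
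$L(\psi_i\theta_i)=-Vf_i\theta_i$ for $r>0$, where
\[
\psi_i(r)=-z(r)\int_0^r\frac{I_i(s)}{z(s)^2s^{N-1}}\dd s,\qquad
I_i(s)=\int_0^sVf_iz\,t^{N-1}\dd t.
\]
By \eqref{Vz}, $|I_i(s)|\leq C\|f\|s^{N+1}$ for $s\leq1$, so
$|\psi_i(r)|\leq C\|f\|r^2$ for $r\leq1$. In particular, the equation holds across the
origin. For $t\geq1$ the integrand of $I_i$ is bounded by $C\|f\|t^{N-4-\beta}$, and
therefore
\[
|I_i(s)|\leq C\|f\|s^{N-3-\beta}\quad\text{for }s\geq1.
\]
For $N\geq4$ this holds because $\beta<1$. For $N=3$ it holds because $c(f)=0$ means
exactly that $I_i(+\infty)=0$ for $i=1,2,3$. Thus, for $r\geq1$,
\[
|\psi_i(r)|\leq C\|f\|\,r^{-1}\Big(1+\int_1^rs^{-\beta}\dd s\Big)\leq C\|f\|r^{-\beta}.
\]

\medskip
\textit{Case $k\geq2$.} For $g\in X$ put
\[
[g]=\sup_{r>0}r^\beta\|g(r\,\cdot)\|_{L^2(S^{N-1})}\leq C\|g\|,
\]
and let $g^{(k)}(r)$ be the component of degree $k$ of $g(r\,\cdot)$. The classical
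expansion of $\Gamma$ in spherical harmonics gives
\begin{gather*}
(Kg)^{(k)}(r)=\int_0^\infty G_k(r,s)V(s)g^{(k)}(s)s^{N-1}\dd s,\\
G_k(r,s)=\frac{1}{2k+N-2}\,\frac{\min\{r,s\}^k}{\max\{r,s\}^{k+N-2}}.
\end{gather*}
Suppose that $g$ has no components of degree $0$ or $1$. Then neither does $Kg$. Since
$0<G_k\leq G_2$ for $k\geq2$ and $s^2V(s)\leq2N$, Parseval's identity and Minkowski's
inequality yield
\[
\|Kg(r\,\cdot)\|_{L^2(S^{N-1})}\leq2N[g]\int_0^\infty G_2(r,s)s^{N-3-\beta}\dd s
=\frac{2N\,[g]\,r^{-\beta}}{(N-\beta)(2+\beta)}.
\]
In other words,
\[
[Kg]\leq\kappa[g],\qquad\kappa=\frac{2N}{2N+\beta(N-2-\beta)}<1.
\]
As $\int_{B_R(0)}g^2\leq C[g]^2R^{N-2\beta}$, the series
$\psi_\perp=\sum_{j\geq1}K^jf_\perp$ converges in $L^2_{\mathrm{loc}}(\R^N)$, and
\begin{equation}\label{L2}
\int_{B_R(0)}\psi_\perp^2\dd y\leq C\|f\|^2R^{N-2\beta}\quad\text{for all }R>0.
\end{equation}
Applying $L$ to the $n$th partial sum gives $-Vf_\perp+VK^nf_\perp$, so
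$L\psi_\perp=-Vf_\perp$.

By elliptic regularity, $\psi_\perp$ is continuous and belongs to $H^2_{\mathrm{loc}}$.
Given $y$, let $R=(1+|y|)/2$ and $B=B_R(y)\subset B_{3R}(0)$. On $B$ we have $R^2V\leq C$
and $|f_\perp|\leq C\|f\|R^{-\beta}$. The local boundedness estimate
\cite[Theorem~8.17]{GT}, rescaled to $B$, and \eqref{L2} give
\[
|\psi_\perp(y)|\leq C\big(R^{-N/2}\|\psi_\perp\|_{L^2(B)}
+R^2\|Vf_\perp\|_{L^\infty(B)}\big)\leq C\|f\|R^{-\beta}.
\]
Thus $Tf=\psi_0+\sum_i\psi_i\theta_i+\psi_\perp$ satisfies \eqref{T}.

\subsection{Proof of Proposition~\ref{lin}}
Let $f\in X$. Fubini's theorem and $K\partial_iU=\partial_iU$ show that $c(Kf)=c(f)$. The
function $g=Kf-c(Kf)\cdot\nabla U$ satisfies $c(g)=0$ and $\|g\|\leq C\|Kf\|$. Set
$\Psi f=Kf+Tg$. Then $\|\Psi f\|\leq C\|Kf\|$ and
\[
L\Psi f=-Vf+VKf-Vg=-V\big(f-c(f)\cdot\nabla U\big).
\]
\qed

\section{Proof of Theorem~\ref{T1}}\label{S5}

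The fixed point argument is the same in all dimensions.

\begin{proposition}\label{fix}
Let $N\geq3$ and $Z>0$. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$,
$|\zeta|\leq Z$ and $|b|\leq Z$, the equation $\phi=\Psi M_p(\phi)$ has a solution
$\phi_p\in X$ that depends continuously on $p$ and satisfies $\|\phi_p\|\leq C\eps$.
\end{proposition}

\begin{proof}
Consider the ball $\|\phi\|\leq\delta$, where $\delta\leq1$. On it $|h|\leq C\varphi_p$ by
\eqref{H}, and in particular $|M_p(0)|\leq C\varphi_p$. For $\phi_1,\phi_2$ in this ball,
the mean value theorem gives
\[
M_p(\phi_1)-M_p(\phi_2)=(\e^a-1)(\phi_1-\phi_2)-\e^aH_p(\phi_1-\phi_2),
\]
where $|a(y)|\leq\delta+C\varphi_p(y)$. Hence
\[
|M_p(\phi_1)-M_p(\phi_2)|\leq
C\big(\delta(1+|y|)^{-\beta}+\varphi_p\big)\|\phi_1-\phi_2\|.
\]
Since $\varphi_p\leq C\eps|y-\zeta|^{-1}$, Lemma~\ref{pot} and Proposition~\ref{lin} imply
\[
\|\Psi M_p(0)\|\leq C\eps,\qquad
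\|\Psi M_p(\phi_1)-\Psi M_p(\phi_2)\|\leq C(\delta+\eps)\|\phi_1-\phi_2\|.
\]
Fix $\delta$ small, and then $\eps_0$ small. The map $\Psi M_p$ sends the ball into itself
and has Lipschitz constant at most $1/2$. Its fixed point satisfies
$\|\phi_p\|\leq2\|\Psi M_p(0)\|\leq C\eps$. It depends continuously on $p$ because
$p\mapsto M_p(\phi)\in X$ is continuous for each $\phi$.
\end{proof}

Let $h_p$ and $u_p$ be given by \eqref{ans} with $\phi=\phi_p$, and put
$c_p=c(M_p(\phi_p))$. Both $c_p$ and the values $u_p(x)$ are continuous in $p$. By
Proposition~\ref{lin}, \emph{$u_p$ solves \eqref{P} whenever $c_p=0$.}

On $\D_p$ we have $U+b+\phi_p=U(\zeta)+b+O(\eps)$, so \eqref{H} yields
\begin{equation}\label{hp}
h_p=\big(U(\zeta)+b+O(\eps)\big)\varphi_p\quad\text{in }\R^N.
\end{equation}
Consequently, uniformly in $x$ and $p$,
\begin{equation}\label{up}
u_p(x)=U(y)+b-\big(U(\zeta)+b\big)\varphi_0(x)+O\big(\eps(1+|y|)^{-\beta}\big).
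\end{equation}
For bounded $x$ we have $U(y)=U(\zeta)+O(\eps)$, and \eqref{up} gives \eqref{near}. As
$|x|\to+\infty$ with $p$ fixed, $\varphi_0(x)=O(|x|^{-1})$ and, by Lemma~\ref{rad},
\[
U(y)+b=-2\log|x|-\log(\eps^2\e^{-b})+O(|x|^{-\beta}).
\]
Since $\eps^2\e^{-b}=\lambda/\lambda_0$, we obtain \eqref{far}. If $N\geq4$, then $c_p=0$
by definition, and Theorem~\ref{T1} follows. \qed

\section{The case $N=3$}

Everything in Section~\ref{S5} applies when $N=3$, except that we must still arrange
$c_p=0$. Recall that $\varphi_0=\Gamma*\nu$, where the equilibrium measure
$\nu=-\Delta\varphi_0$ is a positive measure on $\partial\D$. Its mass
$\operatorname{cap}\D>0$ is the capacity of $\D$.

\begin{lemma}\label{red}
If $N=3$, then uniformly for $|\zeta|\leq Z$ and $|b|\leq Z$,
\[
c_p=-\frac{\operatorname{cap}\D}{m}\,\eps\,\big(U(\zeta)+b\big)\nabla U(\zeta)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
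We have $M_p(\phi_p)=-h_p+O(\phi_p^2+h_p^2)$. By \eqref{H}, \eqref{hp} and
$\|\phi_p\|\leq C\eps$,
\[
\big|M_p(\phi_p)+(U(\zeta)+b)\varphi_p\big|
\leq C\eps^2\big((1+|y|)^{-2\beta}+|y-\zeta|^{-1}+|y-\zeta|^{-2}\big).
\]
The integral of the right-hand side against $V|\nabla U|\leq C(1+|y|)^{-3}$ is
$O(\eps^2)$. For the main term, note that
$\varphi_p(y)=\eps\int\Gamma(y-\zeta-\eps x)\dd\nu(x)$. Fubini's theorem and
$K\nabla U=\nabla U$ give
\[
\int_{\R^3}V\varphi_p\nabla U\dd y=\eps\int\nabla U(\zeta+\eps x)\dd\nu(x)
=\eps(\operatorname{cap}\D)\nabla U(\zeta)+O(\eps^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Fix $\alpha$, and hence $b$, and let $R=\eps^{1/4}$. On the sphere $|\zeta|=R$,
Lemma~\ref{red} gives
\[
c_p\cdot\frac{\zeta}{R}=\frac{\operatorname{cap}\D}{m}\,\eps\,
\Big[\big(U(R)+b\big)z(R)+O(\eps)\Big].
\]
By \eqref{Vz}, $z(R)$ is comparable to $R$ and $-U(R)$ is comparable to $R^2$. Whether or
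not $b=0$, it follows that $|U(R)+b|\,z(R)\geq R^3/C=\eps^{3/4}/C$ for small $\eps$. So
$c_p\cdot\zeta$ has a constant strict sign on this sphere. By Brouwer's theorem, the
continuous field $\zeta\mapsto c_p$ vanishes at some $\zeta$ with $|\zeta|<R$. Take
$u_\lambda=u_p$ and $\xi_\lambda=\zeta/\alpha$. Then $\xi_\lambda\to0$, and \eqref{near}
and \eqref{far} were proved in Section~\ref{S5}. \qed

\begin{remark}
The expansion corresponding to Lemma~\ref{red} in \cite[Section~7]{DL} is written without
the factor $U(\zeta)+b=U_\alpha(\xi)$. This does not affect the conclusion there. The
factor vanishes at $\xi=0$ when $\alpha=1$, which is the reason for our choice of $R$.
\end{remark}

\subsection{Proof of Corollary~\ref{C}}
Let $N\geq3$. Choose $x_0$ with $\varphi_0(x_0)<1$, and a cube $Q=[-R,R]^N$ on which
$-1\leq U\leq0$. Fix a small $\lambda$, let $(\zeta,b)$ range over $Q\times[2,6]$, and put
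$\eps=\e^{b/2}\sqrt{\lambda/\lambda_0}$. By \eqref{up},
\[
\tau(\zeta,b):=\frac{u_p(x_0)}{1-\varphi_0(x_0)}=U(\zeta)+b+O(\eps),
\]
so $\tau<3$ for $b=2$ and $\tau>4$ for $b=6$. On the faces $\zeta_i=\pm R$ we have
$\pm(c_p)_i\geq0$. This is trivial if $N\geq4$, and follows from Lemma~\ref{red} and
$U(\zeta)+b\geq1$ if $N=3$.

The Poincar\'e--Miranda theorem \cite{Mir} states that a continuous map from a box in
$\R^n$ to $\R^n$ has a zero if, for each $i$, its $i$th component is $\leq0$ and $\geq0$ on
the two opposite $i$th faces, respectively. Applied to $(c_p,\tau-\tau_0)$, it gives for
every $\tau_0\in[3,4]$ a solution of \eqref{P} that satisfies \eqref{far} and takes the
value $\tau_0(1-\varphi_0(x_0))$ at $x_0$. These solutions are distinct. \qed

\end{document}
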